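\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem*{remark}{Remark}

\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title{Freeness of Groups of Polynomials under Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

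\begin{abstract}
Let $k$ be a field, and let $\cN(k)$ be the group of power series $X+a_2X^2+\cdots$ over $k$ under substitution. When $k$ has characteristic $0$, we prove that the polynomials $X+X^n$, $n\geq 2$, satisfy no relation in $\cN(k)$. In particular, $X+X^2$ and $X+X^3$ generate a free group. In arbitrary characteristic, we prove the same for every family of Morse polynomials with at least $11$ critical values each, provided that no two of them differ by an affine change of variable. As a result, we obtain two explicit polynomials generating a dense free subgroup of the Nottingham group for every odd prime. Earlier freeness theorems, such as those of White (1988), Cohen (1995) and Szegedy (2005), concern either translations and power maps or generic series. We deduce both theorems from the irreducibility of the curve attached to a reduced word in the polynomials and their inverses.
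\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p\geq 0$. A polynomial of degree at least $2$ has no inverse among polynomials, but if it fixes $0$ with derivative $1$, then it has one among power series. Such polynomials therefore generate subgroups of the following group.

\begin{definition}[$\cN(k)$]
The \emph{substitution group} $\cN(k)$ is the set $X+X^2k[[X]]$ with the operation of composition. A subset of $\cN(k)$ is \emph{free} if it is a free basis of the abstract subgroup that it generates.
\end{definition}

\begin{remark}
The study of this group goes back to Jennings \cite{jennings} and Johnson \cite{johnson}; see the surveys \cite{babenko,survey}. For $k=\BF_p$ it is the Nottingham group, and for $k=\BC$ it contains the holomorphic germs tangent to the identity. The standard topological generators of the Nottingham group are the polynomials
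\[e_n:=X+X^n,\qquad n\geq 2,\]
and the relations among them in its finite quotients are still being computed \cite{szechtman}.
\end{remark}

Two kinds of free subgroups of $\cN(k)$ are known. The first comes from White's theorem \cite{white} that $x+1$ and $x^q$ generate a free group for every odd prime $q$. This was extended by Adeleke--Glass--Morley \cite{agm}, Cohen \cite{cohen}, Cohen--Glass \cite{cg} and Panazzolo \cite{panazzolo}. After a change of variable it gives free groups generated by series of the form $X(1+aX^m)^{-1/m}$ (see \cite{bcl}). The only polynomials within reach of these theorems are composites of powers and affine maps, and $e_3$ is not one of them.

The second kind comes from existence theorems. Camina \cite{camina} embedded every countably based pro-$p$ group in $\cN(\BF_p)$, and Szegedy \cite{szegedy} showed that random elements of $\cN(\BF_p)$ are almost surely free. There are similar results for generic analytic germs \cite{mrr,ccgs}. These results do not decide whether a given pair is free. Nor is freeness automatic: by work of \'Ecalle and Vallet \cite{ev}, $\cN(\BC)$ has two-generator subgroups that are neither abelian nor free. Much is known about \emph{semigroups} of polynomials (see for instance \cite{bhpt,hindes}), but a word containing inverses is a branch of an algebraic function, and is in general not a polynomial. We are led to the following question.

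\begin{question}\label{question}
Do the polynomials $e_2,e_3,e_4,\ldots$ satisfy a nontrivial relation in $\cN(k)$? More generally, is there a condition on a set of polynomials, checkable from their coefficients, which guarantees that it is free?
\end{question}

To our knowledge, the first part was open even for the pair $e_2,e_3$ over $\BQ$. Our first theorem settles it in characteristic $0$.

\begin{theorem}\label{mainzero}
If $k$ has characteristic $0$, then $\{X+X^n: n\geq 2\}$ is a free subset of $\cN(k)$.
\end{theorem}

For the second part we need a condition on the set $V(f)\subset\overline{k}$ of critical values of a polynomial $f$. Put $\epsilon=2$ if $p=2$, and $\epsilon=1$ otherwise.

\begin{definition}[Morse polynomial]\label{morse}
A polynomial $f\in k[X]$ of degree $n\geq 2$ is \emph{Morse} if $n\neq 0$ in $k$, the polynomial $f-v$ has at least $n-1$ distinct roots for every $v\in\overline{k}$, and $|V(f)|=(n-1)/\epsilon$.
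\end{definition}

For $p\neq 2$ this just says that $f$ has $n-1$ distinct critical values. Below, an \emph{affine map} is a polynomial of degree $1$ over $\overline{k}$.

\begin{theorem}\label{mainmorse}
Let $k$ be any field, and let $\cF\subset\cN(k)$ be a set of Morse polynomials, each with at least $11$ critical values. Suppose that $f\neq g\circ\alpha$ for all distinct $f,g\in\cF$ and all affine maps $\alpha$. Then $\cF$ is free.
\end{theorem}

The last hypothesis holds as soon as the sets $V(f)$ are pairwise different, for example if the degrees are. Thus, for $p\neq 2$ and fixed degrees at least $12$, a Zariski open condition on the coefficients excludes all relations at once. The theorem applies to finite fields, where it has the following consequences.

\begin{corollary}\label{nottingham}
The following subsets of the Nottingham group $\cN(\BF_p)$ are free.
\begin{enumerate}
\item For odd $p$, the set of all $X+X^n$ with $n\geq 12$ and $p\nmid n(n-1)$.
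\item For $p=2$, the set of all $X+X^4+X^n$ with $n\geq 23$ and $n\equiv 3\pmod 4$.
\item For odd $p$ and any power $q\geq 13$ of $p$, the pair
\[(1+X)^{q+2}-1-X,\qquad (1+X)^{q-1}-1+2X.\]
\end{enumerate}
Moreover, the pair in (3) generates a dense subgroup.
\end{corollary}

In Section~\ref{curves} we attach a curve to each word and reduce freeness to a statement about two Galois groups. In Section~\ref{zero} we prove that statement for the $e_n$, by following the denominators of their critical values along the word. In Section~\ref{general} we prove it for Morse polynomials. In Section~\ref{further} we show that the hypothesis on affine maps cannot be removed, and describe what remains open.

\section{Curves Attached to Words}\label{curves}

Enlarging $k$ does not affect freeness, so from now on $k$ is algebraically closed. We write $\Sym_n$ and $\Alt_n$ for the symmetric and alternating groups. The following fact is classical.

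\begin{lem}\label{monodromy}
If $f$ is Morse of degree $n$, then $f(T)-x$ has Galois group $\Sym_n$ over $k(x)$, and each inertia group over a point of $V(f)$ is generated by a transposition. In particular $f$ is indecomposable.
\end{lem}

\begin{proof}
The polynomial is irreducible and separable. A fiber over $V(f)$ consists of one double point and $n-2$ simple points, which gives the claim about inertia. The inertia groups at the finite places generate a subgroup whose fixed field is ramified over $k(x)$ only at $\infty$, and tamely there. By Riemann--Hurwitz, that field is $k(x)$. So the Galois group is transitive and generated by transpositions, and hence is $\Sym_n$.
\end{proof}

We will use one result on polynomial decomposition. It is the combination of Engstrom's theorem with Ritt's second theorem, in the form proved by Zannier \cite{zannier}; see \cite[Theorems 5 and 8]{schinzel}.

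\begin{theorem}[Ritt, Engstrom, Zannier]\label{ritt}
Let $g,h\in k[X]$ be indecomposable of degree at least $2$, with $k[g]\neq k[h]$. Suppose that $k[g]\cap k[h]$ contains a polynomial whose degree is nonzero in $k$. Then, up to composition with affine maps on both sides, one of $g,h$ is a power of $X$ or a Dickson polynomial. In particular, one of them has at most two critical values.
\end{theorem}

For the rest of this section, $\cF\subset\cN(k)$ is a set of Morse polynomials. A single polynomial of degree at least $2$ has infinite order, so we assume $|\cF|\geq 2$. A \emph{word} $w=\ell_1\cdots\ell_N$ is a string of \emph{direct} letters $h$ and \emph{inverse} letters $h^{-1}$, where $h\in\cF$. Letters are listed in the order in which they are applied. As in \cite{white,cohen}, we introduce one algebraic function for each intermediate value of the word.

\begin{definition}[$R_w$]
A \emph{$w$-path} in a $k$-algebra is a tuple $(z_0,\ldots,z_N)$ of its elements such that $z_j=h(z_{j-1})$ if $\ell_j=h$, and $h(z_j)=z_{j-1}$ if $\ell_j=h^{-1}$. Let $R_w$ be the quotient of $k[x_0,\ldots,x_N]$ by the relations saying that $(x_0,\ldots,x_N)$ is a $w$-path. We call $w$ \emph{integral} if $R_w$ is a domain, and then write $K_w$ for its field of fractions.
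\end{definition}

Appending a direct letter does not change $R_w$, and appending $h^{-1}$ replaces it by $R_w[T]/(h(T)-x_N)$. Reversing paths identifies $R_w$ with $R_{w^{-1}}$. It follows that $R_w$ is a finite free module over the ring of any subword, and in particular over each $k[x_j]$. Its rank over $k[x_0]$ is the product $r(w)$ of the degrees of the inverse letters. If $w$ is integral, then $K_w$ is separable over each $k(x_j)$, and $wh^{-1}$ is integral exactly when $h(T)-x_N$ is irreducible over $K_w$. Also, if $w$ is integral, then a homomorphism from $R_w$ that is injective on $k[x_0]$ is injective.

\begin{lem}\label{criterion}
If every reduced word is integral, then $\cF$ is free.
\end{lem}

\begin{proof}
Suppose that a nonempty reduced word $w$ of length $N$ evaluates to $X$. We may take $w$ cyclically reduced, so that $ww$ is reduced. Applying the letters of $ww$ to $X$ one after another gives a $ww$-path in $k[[X]]$ with $z_0=X$ and $z_{N+j}=z_j$. The resulting map $R_{ww}\to k[[X]]$ is injective, so $x_{N+j}=x_j$ for all $j$, and $R_{ww}=R_w$. Comparing ranks gives $r(w)^2=r(w)$. Hence $w$ has no inverse letters, and so it evaluates to a polynomial of degree at least $2$. This is a contradiction.
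\end{proof}

We prove integrality by an induction that involves both ends of the word. Let $f,g\in\cF$ have degrees $n,m$. Call $(f,w,g)$ \emph{admissible} if the word $fwg^{-1}$ is reduced. If $w$ is integral of length $N$, let
\[G(f,w,g)\subseteq\Sym_n\times\Sym_m\]
be the image of the absolute Galois group of $K_w$ acting on the roots of $f(T)-x_0$ and on those of $g(T)-x_N$. In Section~\ref{zero} we will take $\Gamma_n=\Sym_n$ for all $n$. In Section~\ref{general}, where all degrees are at least $12$, we will take $\Gamma_n=\Alt_n$. In either case the inductive hypothesis is the following.

\begin{quote}
$(\mathrm H_N)$\quad For every admissible $(f,w,g)$ with $w$ of length less than $N$, the word $w$ is integral and $G(f,w,g)\supseteq\Gamma_{\deg f}\times\Gamma_{\deg g}$.
\end{quote}

\begin{lem}\label{oneend}
Assume $(\mathrm H_N)$, and let $w$ be a reduced word of length $j\leq N$. Then $w$ is integral. If $fw$ is reduced, the Galois group of $f(T)-x_0$ over $K_w$ contains $\Gamma_{\deg f}$. If $wg^{-1}$ is reduced, that of $g(T)-x_j$ contains $\Gamma_{\deg g}$.
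\end{lem}

\begin{proof}
Let $f\in\cF$ be such that $fw$ is reduced; there is at least one, since $|\cF|\geq 2$. For the first two claims we may delete the direct letters at the end of $w$. If nothing remains, Lemma~\ref{monodromy} applies. Otherwise $w=vh^{-1}$ with $(f,v,h)$ admissible. Then $v$ is integral and $G(f,v,h)\supseteq\Gamma_{\deg f}\times\Gamma_{\deg h}$. This group is transitive on the second set of roots, so $w$ is integral. The stabilizer of one of those roots contains $\Gamma_{\deg f}\times 1$, which is the second claim. The third claim is the second one for $w^{-1}$.
\end{proof}

The statement $(\mathrm H_0)$ is empty. By Lemmas~\ref{criterion} and~\ref{oneend}, to show that $\cF$ is free it is therefore enough to prove, assuming $(\mathrm H_N)$, that
\begin{equation}\label{goal}
G(f,w,g)\supseteq\Gamma_{\deg f}\times\Gamma_{\deg g}\quad\text{for every admissible $(f,w,g)$ with $w$ of length $N$.}
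\end{equation}
The passage from reducibility to a comparison of splitting fields is in the spirit of Fried \cite{fried}.

\section{Freeness of the Polynomials \texorpdfstring{$X+X^n$}{X+X\^{}n}}\label{zero}

Since the $e_n$ have integer coefficients, we may take $k=\overline{\BQ}\subset\BC$ in this section. The critical points of $e_a$ are the roots $\gamma$ of $aT^{a-1}+1$, and $e_a(\gamma)=(1-1/a)\gamma$. Hence $e_a$ is Morse. Write $V_a=V(e_a)$.

A \emph{stable set} will mean a finite subset of $\overline{\BQ}$ that is stable under $\Gal(\overline{\BQ}/\BQ)$. For a stable set $B$, let $e_a^*B$ be the set of points of $e_a^{-1}(B)$ that are not critical points of $e_a$. Every finite set $A$ satisfies $|A|\leq b\,|e_b(A)|$. We call $A$ \emph{$b$-saturated} if equality holds, that is, if $A$ is a union of fibers of $e_b$ with $b$ points each.

\begin{lem}\label{saturated}
Let $n,a,b\geq 2$.
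\begin{enumerate}
\item The set $V_n$ is not $b$-saturated.
\item If $a\neq b$, $B$ is stable and $A=e_a^*B$ is nonempty, then $A$ is not $b$-saturated.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\pi_j(A)=\sum_{z\in A}z^j$. By Newton's identities, the $j$th powers of the roots of $T^b+T-y$, counted with multiplicity, sum to $0$ for $1\leq j\leq b-2$ and to $-(b-1)$ for $j=b-1$. So a $b$-saturated set satisfies
\begin{equation}\label{moments}
\pi_j(A)=0\quad(1\leq j\leq b-2),\qquad \pi_{b-1}(A)=-\frac{b-1}{b}|A|.
\end{equation}
If $V_n$ were $b$-saturated, then $b\leq n-1$. But $V_n$ is a coset of the $(n-1)$th roots of unity, so $\pi_{b-1}(V_n)=0$, contrary to (\ref{moments}). This proves (1).

For (2), suppose that $A$ is $b$-saturated. Let $C$ be the set of critical points of $e_a$ lying over $B$. It is stable, $|C|\leq|B|$, and $|A|=a|B|-2|C|$. If $a<b$, then
\[0=\pi_{a-1}(A)=-(a-1)|B|+\frac{2|C|}{a}.\]
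This forces $a=2$ and $|C|=|B|$, so $A$ is empty, a contradiction. If $a>b$, then $\pi_{b-1}(A)=-2\pi_{b-1}(C)$, so
\[\frac{b-1}{b}|A|=2\pi_{b-1}(C).\]
The left side is nonzero. Hence $C$ is neither empty nor the set of all critical points, and $aT^{a-1}+1$ is reducible over $\BQ$. As $3T^2+1$, $4T^3+1$ and $5T^4+1$ are irreducible, we get $a\geq 6$. Then $|A|\geq 4|C|$, and the left side is at least $2|C|$. The right side has absolute value less than $2|C|$, because the critical points lie in the open unit disc. This is again a contradiction.
\end{proof}

Now fix $n\geq 2$, and write $n=c^i$ where the integer $c\geq 2$ is not a perfect power.

\begin{definition}[Level and weight]
An algebraic number $z$ has \emph{level} $\lambda>0$ if
\[\max(1,|z|_v)=|c|_v^{-\lambda}\]
for every nonarchimedean absolute value $|\cdot|_v$ of $\overline{\BQ}$. A stable set $A$ has level $\lambda$ if all of its elements do, and its \emph{weight} is then $\mu(A)=\lambda|A|$.
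\end{definition}

Since $e_a$ is monic with integer coefficients, $z$ has level $\lambda$ if and only if $e_a(z)$ has level $a\lambda$. A critical point $\gamma$ of $e_a$ satisfies $\max(1,|\gamma|_v)=|a|_v^{-1/(a-1)}$. So the critical points and critical values of $e_a$ have a level exactly when $a=c^s$ for an integer $s\geq 1$. In that case the critical points have level $s/(a-1)\leq 1$, and $V_a$ has weight $sa$ and level
\[\lambda_a:=\frac{sa}{a-1}\in(s,s+1].\]
We call the numbers $\lambda_a$, for $a=c,c^2,\ldots$, the \emph{critical levels}. All of them exceed $1$.

\begin{lem}\label{weights}
Let $a=c^s$.
\begin{enumerate}
\item The weight of a stable set that has a level is an integer. If the level is $\lambda_a$, the weight is divisible by $a$.
\item If $\lambda_n/\lambda_a$ is an integer, then $a=n$.
\end{enumerate}
\end{lem}

\begin{proof}
The product of the elements of $A$ is a rational number whose valuation at a prime $q\mid c$ is $-\mu(A)\ord_q(c)$. The integers $\ord_q(c)$ have no common factor, so $\mu(A)$ is an integer. At level $\lambda_a$ we have $(a-1)\mu(A)=sa|A|$, so $a\mid\mu(A)$.

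In (2) we have $s<\lambda_a\leq\lambda_n\leq i+1$, so $s\leq i$. Suppose $s<i$, and put $r=\gcd(i,s)\leq i/2$. Since
\[\frac{\lambda_n}{\lambda_a}=\frac{in(a-1)}{sa(n-1)}\]
is an integer, $n-1$ divides $i(a-1)$. As $\gcd(n-1,a-1)=c^r-1$, the integer $(c^i-1)/(c^r-1)$ divides $i$. But it is greater than $c^{i-r}\geq 2(i-r)\geq i$.
\end{proof}

Call a $w$-path $(z_0,\ldots,z_N)$ in $\overline{\BQ}$ \emph{regular} if $e_a'(z_j)\neq 0$ whenever $\ell_j=e_a^{-1}$. The next proposition is the main step. In its proof, some weight is lost whenever a path runs into a critical value. We show that weight is gained before each loss, and divisibility makes the gain large enough.

\begin{prop}\label{escape}
Let $(e_n,w,e_m)$ be admissible, with $w=\ell_1\cdots\ell_N$ and $m\leq n$. Then there is a regular $w$-path with $z_0\in V_n$ and $z_N\notin V_m$.
\end{prop}

\begin{proof}
Put $A_0=V_n$. Define $A_j=e_b(A_{j-1})$ if $\ell_j=e_b$, and $A_j=e_a^*A_{j-1}$ if $\ell_j=e_a^{-1}$. Then $A_N$ is the set of endpoints of regular $w$-paths that start in $V_n$. Each $A_j$ is stable and has a level. Let $\mu_j$ be its weight, so that $\mu_0=in$. There are three kinds of steps.
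\begin{itemize}
\item If $\ell_j=e_b$, then $\mu_j\geq\mu_{j-1}$, with equality only if $A_{j-1}$ is $b$-saturated.
\item If $\ell_j=e_a^{-1}$ and $A_{j-1}\cap V_a=\emptyset$, then $\mu_j=\mu_{j-1}$.
\item If $\ell_j=e_a^{-1}$ and $A_{j-1}\cap V_a\neq\emptyset$, we call step $j$ a \emph{loss}. Then $a=c^s$ for some $s$, the level of $A_{j-1}$ is $\lambda_a$, and that of $A_j$ is at most $1$.
\end{itemize}
At a loss, let $\kappa$ be the weight of the set of critical points of $e_a$ over $A_{j-1}$. There are at most $a-1$ of them, each of level $s/(a-1)$, and their images are distinct. Hence
\begin{equation}\label{loss}
\mu_j=\mu_{j-1}-2\kappa,\qquad \kappa\leq s,\qquad \mu_{j-1}\geq a\kappa.
\end{equation}
We prove the following two statements together, by induction on $j$:
\begin{enumerate}
\item[(a)] $\mu_j\geq\mu_0$, and in particular $A_j\neq\emptyset$;
\item[(b)] if $j\geq 1$ and the level of $A_j$ is critical, then $\mu_j>\mu_0$.
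\end{enumerate}
There is nothing to prove for $j=0$, so let $j\geq 1$.

For (a) we may assume that step $j$ is a loss. If $j=1$, then $\lambda_a=\lambda_n$, so $\ell_1=e_n^{-1}$, contrary to admissibility. Thus $j\geq 2$, and (b) gives $\mu_{j-1}>\mu_0$. By Lemma~\ref{weights}(1), both numbers are divisible by $\min(a,n)$, so
\[\mu_{j-1}\geq\mu_0+\min(a,n).\]
This proves (a) if $2\kappa\leq\min(a,n)$. Otherwise, since $2\kappa\leq 2s\leq a$, we have $n<2\kappa\leq a$. Then $\kappa>n/2\geq i$, and $a\geq 2n\geq n+2$ because $a$ and $n$ are powers of $c$. Now (\ref{loss}) gives $\mu_j\geq(a-2)\kappa\geq ni=\mu_0$.

For (b), let $t\leq j$ be the last loss so far, with $t=0$ if there is none. The weights do not decrease from step $t$ to step $j$. We claim that one of $\ell_{t+1},\ldots,\ell_j$ is direct. If $t>0$, this holds because $A_t$ has level at most $1$, inverse letters lower the level, and critical levels exceed $1$. If $t=0$ and all these letters were inverse, then $\lambda_n$ would be a critical level multiplied by an integer greater than $1$, contrary to Lemma~\ref{weights}(2).

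Let $\ell_r=e_b$ be the first direct letter among them. Either $r=1$, or $\ell_{r-1}=e_a^{-1}$ for some $a$, and then $a\neq b$ because $w$ is reduced. By (a) and Lemma~\ref{saturated}, $A_{r-1}$ is not $b$-saturated. So $\mu_j\geq\mu_r>\mu_{r-1}\geq\mu_0$, and the induction is complete.

Finally, suppose that $A_N\subseteq V_m$. Since $A_N$ is nonempty, $m=c^s$ for some $s$, and $A_N$ has the critical level $\lambda_m$. Using $m\leq n$, we get $\mu_0\leq\mu_N\leq sm\leq in=\mu_0$. Hence $m=n$, and $N=0$ by (b). But $e_ne_n^{-1}$ is not reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainzero}]
Take $\Gamma_n=\Sym_n$, assume $(\mathrm H_N)$, and let $(e_n,w,e_m)$ be admissible with $w$ of length $N$. Replacing the triple by $(e_m,w^{-1},e_n)$ if necessary, we may assume $m\leq n$. By Lemma~\ref{oneend}, $G(e_n,w,e_m)$ projects onto both $\Sym_n$ and $\Sym_m$.

Suppose that it is not the whole product. By Goursat's lemma it is a fiber product over a nontrivial common quotient. Every proper normal subgroup of a symmetric group lies in the alternating group, so the two sign characters agree on $G(e_n,w,e_m)$. The product of the two discriminants, which up to a constant is
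\[D=\prod_{v\in V_n}(x_0-v)\prod_{v\in V_m}(x_N-v),\]
is therefore a square in $K_w$.

Let $(z_0,\ldots,z_N)$ be the path given by Proposition~\ref{escape}. Since it is regular, Hensel's lemma lifts it to a $w$-path in $k[[\tau]]$ that starts at $z_0+\tau$. This embeds $K_w$ in $k((\tau))$, and the image of $D$ has valuation $1$. The contradiction proves (\ref{goal}), and with it the theorem.
\end{proof}

\section{Freeness of Morse Polynomials}\label{general}

Over a finite field there are no denominators to follow, and we use the simplicity of $\Alt_n$ instead. At the first direct letter of a word we will produce a normal subgroup $\Alt_n^d$ that no later letter can remove. The use of such a ``large kernel'' to control reducibility is due to K\"onig and Neftin \cite{kn}, and K\"onig--Neftin--Rosenberg \cite{knr} established large kernels for composites of polynomials in characteristic $0$. We need one for a cover that is first pulled back by one polynomial and then pushed forward by another, in any characteristic. We obtain it by showing that the roots of $f(T)-x$ are determined, up to an affine map, by the Galois action on them.

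All fields in this section are function fields in one variable over $k$, and the degree of a function is the degree of its polar divisor. Two nonconstant functions have \emph{proportional poles} if their polar divisors are rational multiples of each other. This is the case for $z$ and any nonconstant polynomial in $z$. In each statement below, the given functions have proportional poles, and a place is \emph{finite} if it is not one of those poles.

Let $f$ be Morse of degree $n$, let $x$ be nonconstant, and let $\xi_1,\ldots,\xi_n$ be the roots of $f(T)-x$. They have the following two properties.
\begin{enumerate}
\item[(R1)] The functions $\xi_i$ and $\xi_i-\xi_j$, for $i\neq j$, all have the same nonzero polar divisor.
\item[(R2)] No three of the $\xi_i$ have the same value at a finite place.
\end{enumerate}
Property (R2) follows from Definition~\ref{morse}. For (R1), let $\nu$ be the valuation at a pole of $x$. Every $\xi_i$ has valuation $\nu(x)/n$. Since $n\neq 0$ in $k$, the product $\prod_{j\neq i}(\xi_i-\xi_j)$, which is a constant multiple of $f'(\xi_i)$, has valuation $(n-1)\nu(x)/n$. Each factor has valuation at least $\nu(x)/n$, so equality holds for all of them.

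\begin{lem}\label{rigid}
Let $\Sym_r$, $r\geq 3$, act on a field $M$ over $k$, permuting $\xi_1,\ldots,\xi_r\in M$ and $\eta_1,\ldots,\eta_r\in M$ according to their indices. Suppose that both tuples satisfy (R1) and (R2), and that $\xi_1$ and $\eta_1$ have proportional poles. Suppose also that $\xi_1-\xi_2$ and $\eta_1-\eta_2$ both vanish on an effective divisor $Z$ with
\[3\deg Z>\deg\xi_1+\deg\eta_1.\]
Then there are $a\in k^\times$ and $b\in M$ with $\eta_i=a\xi_i+b$ for all $i$.
\end{lem}

\begin{proof}
Let $E$ and $E'$ be the polar divisors of $\xi_1$ and $\eta_1$. Translating $Z$ by $\Sym_r$ gives divisors $Z_{ij}$ of the same degree on which $\xi_i-\xi_j$ and $\eta_i-\eta_j$ vanish. For $j\geq 3$, the function
\[\det\begin{pmatrix}1&\xi_1&\eta_1\\ 1&\xi_2&\eta_2\\ 1&\xi_j&\eta_j\end{pmatrix}\]
has polar divisor at most $E+E'$, and vanishes on each of $Z_{12}$, $Z_{1j}$ and $Z_{2j}$. These three divisors have disjoint supports by (R1) and (R2), and their total degree exceeds $\deg(E+E')$. So the determinant is zero, and $a=(\eta_1-\eta_j)/(\xi_1-\xi_j)$ is independent of $j\geq 2$. By (R2), $a$ has no zero or pole at a finite place. By (R1), its divisor is then $E-E'$. Thus $E$ and $E'$ are proportional and of equal degree, so $E=E'$ and $a$ is constant.
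\end{proof}

The divisor $Z$ will come from ramification. We measure how much of the ramification of $f$ survives a base change as follows.

\begin{definition}[$\theta$]
For a Morse polynomial $f$ and a finite separable extension $F/k(x)$, put
\[\theta(f,x,F)=\frac{\#\{\text{places of $F$ over $V(f)$ that are unramified over $k(x)$}\}}{|V(f)|\,[F:k(x)]}.\]
\end{definition}

\begin{lem}\label{fixed}
Suppose that $\theta=\theta(f,x,F)>0$ and that the Galois group of $f(T)-x$ over $F$ contains $\Alt_n$. Then this group is $\Sym_n$. Let $M=F(\xi_1,\ldots,\xi_n)$ be the splitting field, let $\sigma=(1\,2)$, and let $Z$ be $\epsilon$ times the sum of the finite places of $M$ fixed by $\sigma$. Then $\deg Z\geq\theta\deg\xi_1$, and $\zeta-\sigma\zeta$ vanishes on $Z$ for every $\zeta\in M$ without finite poles.
\end{lem}

\begin{proof}
At a place counted by $\theta$, the fields $F$ and $k(x)$ have the same completion. By Lemma~\ref{monodromy}, the inertia groups above it are generated by transpositions. So the Galois group is $\Sym_n$. There are $n!/2$ places of $M$ above such a place, and by conjugacy each transposition fixes $(n-2)!$ of them. Hence
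\[\deg Z\geq\epsilon\,\theta\,|V(f)|\,[F:k(x)]\,(n-2)!=\theta\,[F:k(x)]\,(n-1)!=\theta\deg\xi_1.\]
At a finite place fixed by $\sigma$, with local ring $\mathcal O$ and maximal ideal $\mathfrak m$, the involution $\sigma$ acts trivially on $\mathcal O/\mathfrak m=k$. If $p=2$, it also acts trivially on the line $\mathfrak m/\mathfrak m^2$, and so on $\mathcal O/\mathfrak m^2$. This gives the last claim.
\end{proof}

\begin{prop}\label{pair}
Let $f,g$ be Morse of degrees $n,m\geq 7$. Let $F$ be finite and separable over both $k(x)$ and $k(y)$, where $x$ and $y$ have proportional poles. Suppose that the Galois groups of $f(T)-x$ and $g(T)-y$ over $F$ contain $\Alt_n$ and $\Alt_m$, and that $\theta(f,x,F)$ and $\theta(g,y,F)$ both exceed $2/3$. Then either the joint Galois group contains $\Alt_n\times\Alt_m$, or there are affine maps $\alpha,\beta$ with
\[y=\beta(x),\qquad g\circ\alpha=\beta\circ f.\]
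\end{prop}

\begin{proof}
By Lemma~\ref{fixed} the two groups are $\Sym_n$ and $\Sym_m$. Suppose that the joint group does not contain $\Alt_n\times\Alt_m$. By Goursat's lemma, $n=m$ and the joint group is the graph of an automorphism of $\Sym_n$, which is inner because $n\geq 7$. So the two polynomials have the same splitting field, and their roots $\xi_i$ and $\eta_i$ can be numbered so as to be permuted alike.

Lemma~\ref{fixed} produces the same divisor $Z$ for both polynomials, and $\deg Z>\frac23\max(\deg\xi_1,\deg\eta_1)$. By Lemma~\ref{rigid}, $\eta_i=a\xi_i+b$ with $a\in k^\times$. The sums $\sum\xi_i$ and $\sum\eta_i$ are constant and $n\neq 0$ in $k$, so $b\in k$. Hence $g(aT+b)-y=c\,(f(T)-x)$ for some $c\in k^\times$. It follows that $y-cx=g(aT+b)-cf(T)$ is a constant, which is the assertion.
\end{proof}

The next estimate is the source of the number $11$ in Theorem~\ref{mainmorse}.

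\begin{lem}\label{theta}
Let $f,h$ be Morse, each with at least $11$ critical values, and let $P$ be a polynomial whose degree is nonzero in $k$. Let $z$ be transcendental over $k$, and let $z'\neq z$ satisfy $h(z')=h(z)$. Then
\[\theta(f,P(z),k(z))>\frac{9}{11},\qquad \theta(f,P(z),k(z,z'))>\frac{81}{121}>\frac23.\]
\end{lem}

\begin{proof}
A point at which $P$ has multiplicity $e\geq 2$ is a zero of $P'$ of order at least $e/2$. So the multiplicities of all such points add up to less than $2\deg P$. Therefore $P^{-1}(V(f))$ contains more than $(|V(f)|-2)\deg P$ simple points, which gives the first bound.

Let $d=\deg h\geq 12$. By Lemma~\ref{monodromy}, the minimal polynomial of $z'$ over $k(z)$ is $(h(T)-h(z))/(T-z)$, of degree $d-1$. Every specialization of it at a point of $k$ has at least $d-3$ simple roots. So at least $d-3$ unramified places lie over each finite place of $k(z)$. As $(d-3)/(d-1)\geq 9/11$, the second bound follows.
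\end{proof}

\begin{prop}\label{kernel}
Let $f,h,P$ be as in Lemma~\ref{theta}, with $n=\deg f$ and $d=\deg h$. Suppose that $P\notin k[h]$, and that the Galois group of $f(T)-P(z)$ over $k(z)$ contains $\Alt_n$. Let $z_1,\ldots,z_d$ be the roots of $h(T)-y$ over $k(y)$, and put $L=k(z_1,\ldots,z_d)$. Then the joint Galois group over $L$ of the $d$ polynomials $f(T)-P(z_i)$ contains $\Alt_n^d$.
\end{prop}

\begin{proof}
We first treat one polynomial, say $f(T)-P(z_d)$. Its group over $k(z_d)$ is $\Sym_n$, by Lemmas~\ref{fixed} and~\ref{theta}, and its group over $L$ is a normal subgroup of this. Suppose that the latter does not contain $\Alt_n$. Then it is trivial, so $\Sym_n$ is a quotient of $\Gal(L/k(z_d))=\Sym_{d-1}$. Thus $n=d-1$, the splitting field is $L$, and the roots $\xi_1,\ldots,\xi_n$ can be numbered so as to be permuted like $z_1,\ldots,z_n$.

Apply Lemma~\ref{fixed} to $f(T)-P(z_d)$ over $k(z_d)$, and to $h(T)-y$ over $k(y)$, where $\theta=1$. In both cases $Z$ is the same divisor of $L$. It satisfies $\deg Z>\frac23\deg\xi_1$ and $\deg Z\geq\deg z_1$. By Lemma~\ref{rigid}, $z_i=a\xi_i+b$ for $i\leq n$, with $a\in k^\times$. Therefore
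\[\sum_{i<j\leq n}(z_i-z_j)^2=a^2\sum_{i<j\leq n}(\xi_i-\xi_j)^2.\]
The right side is constant, because $\sum\xi_i$ and $\sum\xi_i^2$ are. The sums $\pi_1=\sum_{i\leq d}z_i$ and $\pi_2=\sum_{i\leq d}z_i^2$ are also constant, and the left side equals $n(\pi_2-z_d^2)-(\pi_1-z_d)^2$. This is a quadratic polynomial in $z_d$ with leading coefficient $-d\neq 0$, a contradiction. So the group of each $f(T)-P(z_i)$ over $L$ contains $\Alt_n$.

Next we treat two polynomials, say those with $i=1,2$. By the previous step and Lemma~\ref{theta}, Proposition~\ref{pair} applies over $F=k(z_1,z_2)$. Suppose that $P(z_2)=\beta(P(z_1))$ with $\beta$ affine. Exchanging $z_2$ and $z_3$ gives $P(z_2)=P(z_3)$, so all the $P(z_i)$ are equal by double transitivity. Then $P(z_1)$ lies in $k(y)$ and is integral over $k[y]$, so $P\in k[h]$, which is excluded. Hence the joint group over $F$ contains $\Alt_n^2$. The joint group $H$ over $L$ is normal in it, and so contains $[\Alt_n\times 1,H]=\Alt_n\times 1$. Likewise it contains $1\times\Alt_n$.

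Finally, let $J\subseteq\Alt_n^d$ be the commutator subgroup of the joint group of all $d$ polynomials over $L$. It projects onto each pair of factors. So for $j\geq 2$, the kernel $J_j$ of its $j$th projection maps onto the first factor. Since $\Alt_n$ is perfect, so does the iterated commutator $[J_2,[J_3,\ldots,J_d]]$, which lies in every $J_j$. Thus $J$ contains the first factor, and by symmetry it contains all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainmorse}]
Take $\Gamma_n=\Alt_n$, assume $(\mathrm H_N)$, and let $(f,w,g)$ be admissible with $w=\ell_1\cdots\ell_N$. Put $n=\deg f$ and $m=\deg g$. By Lemma~\ref{oneend}, $w$ is integral, and the two projections of $G=G(f,w,g)$ contain $\Alt_n$ and $\Alt_m$. We work in an algebraic closure of $K_w$.

Suppose first that $w$ has no direct letter. Then $K_w=k(x_N)$ and $x_0=P(x_N)$, where $P$ is a composite of $N$ members of $\cF$. By Lemma~\ref{theta} and Proposition~\ref{pair}, either $G\supseteq\Alt_n\times\Alt_m$, or $x_N=\beta(x_0)$ and $g\circ\alpha=\beta\circ f$ for some affine maps $\alpha,\beta$. In the second case $\deg P=1$, so $w$ is empty and $\beta$ is the identity. The hypothesis on $\cF$ then gives $f=g$, contrary to admissibility.

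Suppose now that $\ell_{j+1}=h$ is the first direct letter, and let $d=\deg h$. Write $\ell_i=h_i^{-1}$ for $i\leq j$, and put
\[z=x_j,\qquad y=x_{j+1}=h(z),\qquad P=h_1\circ\cdots\circ h_j,\]
so that $x_0=P(z)$. We claim that $P\notin k[h]$. This is clear if $j=0$. If $j>0$, then $h_j\neq h$ because $w$ is reduced. Both polynomials are $X$ modulo $X^2$, so $k[h_j]\neq k[h]$. Since $P\in k[h_j]$, the claim follows from Theorem~\ref{ritt}.

By Lemma~\ref{oneend} for the word $\ell_1\cdots\ell_j$, the remaining hypothesis of Proposition~\ref{kernel} holds as well. Let $M$ be the field generated by the roots $z_1,\ldots,z_d$ of $h(T)-y$ and the roots of all the $f(T)-P(z_i)$. Then $\Gal(M/k(y))$ is a subgroup of the wreath product $\Sym_n\wr\Sym_d$, and it contains the normal subgroup $\mathcal A=\Alt_n^d$.

For $j+1\leq i\leq N$, put $F_i=k(x_{j+1},\ldots,x_i)$, and view $G_i=\Gal(MF_i/F_i)$ as a subgroup of $\Gal(M/k(y))$. The field $F_i$ is that of the word $\ell_{j+2}\cdots\ell_i$. So by Lemma~\ref{oneend}, $G_i$ is transitive on $z_1,\ldots,z_d$. We make the following observation.
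\begin{quote}
$(*)$\quad If $G_i\supseteq\mathcal A$, and $F'/F_i$ is a Galois extension whose group is alternating or symmetric, then $\Gal(MF'/F')\supseteq\mathcal A$.
\end{quote}
Indeed, $G_i$ permutes the simple factors of $\mathcal A$ transitively, so $\mathcal A$ is a minimal normal subgroup of $G_i$. The subgroup $H=\Gal(MF'/F')$ is normal in $G_i$. If it does not contain $\mathcal A$, then $\mathcal A$ embeds as a normal subgroup of $G_i/H$. But $G_i/H$ is a quotient of $\Gal(F'/F_i)$, so it has at most one nonabelian composition factor, whereas $\mathcal A$ has $d\geq 2$. This proves $(*)$.

We have $G_{j+1}\supseteq\mathcal A$. If $\ell_{i+1}$ is direct, then $F_{i+1}=F_i$. If $\ell_{i+1}=\phi^{-1}$ with $\phi\in\cF$, then $F_{i+1}$ lies in the splitting field of $\phi(T)-x_i$ over $F_i$, whose group is alternating or symmetric by Lemma~\ref{oneend}. So $(*)$ and induction give $G_N\supseteq\mathcal A$. Apply $(*)$ once more, with $F'$ the splitting field of $g(T)-x_N$ over $F_N$. Since $\mathcal A$ fixes $z$ and $K_w=F_N(z)$, we conclude that $G\supseteq\Alt_n\times 1$.

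The commutator subgroup of $G$ now lies in $\Alt_n\times\Alt_m$, contains $\Alt_n\times 1$, and projects onto $\Alt_m$. It therefore equals $\Alt_n\times\Alt_m$. This proves (\ref{goal}), and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nottingham}]
In each family the degrees are distinct, so for freeness we only need to check the critical values. If $p\nmid n(n-1)$ and $u\neq 0$, then $Y^n+uY$ has $n-1$ distinct critical points $\gamma$, with the distinct values $u(1-1/n)\gamma$. This covers (1), and also (3) after the substitution $Y=1+X$.

In (2), the derivative is $(X^{(n-1)/2}+1)^2$ with $(n-1)/2$ odd. So there are $(n-1)/2\geq 11$ critical points $\gamma$, and their values $\gamma^4$ are distinct. The coefficient of $(X-\gamma)^2$ in the expansion at $\gamma$ is $\gamma^{n-2}\neq 0$, so each critical point has multiplicity exactly $2$ in its fiber. Hence the polynomials are Morse.

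For odd $p$, the Frattini subgroup of $\cN(\BF_p)$ consists of the series congruent to $X$ modulo $X^4$, and has index $p^2$ (see \cite{survey}). The polynomials in (3) are congruent to $X+X^2$ and $X+X^2-X^3$ modulo $X^4$. They generate the quotient, so they generate a dense subgroup.
\end{proof}

\section{Further Work}\label{further}

In positive characteristic, Morse polynomials that differ by affine changes of variable can satisfy a relation. The last hypothesis of Theorem~\ref{mainmorse} therefore cannot be omitted.

\begin{prop}\label{hexagon}
Let $k$ be algebraically closed of odd characteristic $p$, and let $q\geq 13$ be a power of $p$. Then the Morse polynomials of degree $q-1$ in $\cN(k)$ satisfy a reduced relation of length $6$.
\end{prop}

\begin{proof}
Put $e=e_{q-1}$. Let $r_1,r_2,r_3$ be distinct roots of $T^q+T^2-uT$ over $k(u)$, with indices taken modulo $3$. Subtracting the equations of two roots gives $e(r_i-r_j)=u-2r_j$ for $i\neq j$. So the functions $x_i=r_i-r_{i+1}$ and $y_i=u-2r_{i+1}$ satisfy
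\[e(x_i)=y_i=e(-x_{i+1}).\]
We have $dy_i=(u/y_i)\,du\neq 0$, and hence also $dx_i\neq 0$. Choose a place at which all six functions are regular and have nonvanishing differential, and let $X$ be a local parameter there. Suitable affine maps turn $x_i$ and $y_i$ into series $s_i,t_i\in\cN(k)$. Then $f_i(s_i)=t_i=g_i(s_{i+1})$, where $f_i,g_i\in\cN(k)$ are obtained from $e$ by affine maps on both sides, and so are Morse. The word $f_1g_1^{-1}f_2g_2^{-1}f_3g_3^{-1}$ carries $s_1$ to itself, so it evaluates to $X$.

It remains to see that this word is reduced. If $f_i=g_i$, then $s_i=s_{i+1}$, so the two distinct roots $x_i$ and $-x_{i+1}$ of $e(T)-y_i$ generate the same field. This contradicts Lemma~\ref{monodromy}. If $g_i=f_{i+1}$, then $e(-T)=T^{q-1}-T$ is an affine function of $e(T)=T^{q-1}+T$, which is false.
\end{proof}

We do not know whether that hypothesis is needed in characteristic $0$, nor how far the bound of $11$ critical values can be lowered. In characteristic $p$, our answer to the first part of Question~\ref{question} is only partial. Some restriction on the exponents is necessary there, since $e_p$ and $e_{p^2}$ commute. The most natural case left open is that of the first two generators.

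\begin{conjecture}\label{conj}
For every prime $p$, the polynomials $X+X^2$ and $X+X^3$ generate a free subgroup of rank $2$ in $\cN(\BF_p)$.
\end{conjecture}

By Theorem~\ref{mainzero}, any one nonempty reduced word in these polynomials is nontrivial modulo all but finitely many primes. Neither of our arguments treats all words for a fixed prime: the weights of Section~\ref{zero} do not survive reduction, and the Galois groups involved are solvable, so Section~\ref{general} does not apply.

\end{document}
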